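\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The Optimal Rate--Covariance Tradeoff of Event-Triggered Sensor Schedules for Remote State Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many packets per time step a network of event-triggered sensors must send so that a remote estimator can keep the error covariance of a linear Gaussian system below a given matrix. Each sensor may apply any deterministic or stochastic trigger to its current noisy measurement, and the estimator is unrestricted. We show that the answer is the value of an explicit convex program, up to a factor $1+\eps$ in rate and covariance and an additive number of packets. For fixed $\eps$ and duty cycle, the additive term is $O(n\log n)$ in the state dimension $n$, whatever the number of sensors, the dynamics and the signal-to-noise ratios. It also tends to zero with the information gained per step, as under fast sampling. The bound is attained by ellipsoidal thresholds and two Kalman filters, with no nonlinear filtering. This determines the optimal tradeoff to first order for large networks and for a single fast-sampling sensor. It also shows that the Gaussian-shaped stochastic triggers of Han et al.\ can need an unbounded multiple of the optimal rate.
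\end{abstract}

\section{Introduction}

Sensors that run on batteries and share a network cannot report everything they measure. A remote estimator must then work from a fraction of the data, and the designer has to decide which fraction. The basic question is how small that fraction can be for a required accuracy.

Offline schedules choose the transmissions in advance. They have been designed by randomization~\cite{gupta} and by convex relaxation~\cite{joshi,mo,choe}, while exact sensor selection is hard even to approximate~\cite{ye}. Event-based schedules look at the data first and can do better~\cite{astrom}. Their optimal structure has been studied mainly for one sensor that sends the state or a local estimate of it~\cite{lipsa,nayyar,chakravorty,soleymani}. There a packet resets the mismatch between sensor and estimator. No such reset occurs when packets carry raw noisy measurements or when several sensors are present.

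For raw measurements, the usual approach is to fix a trigger and then look for an estimator. Wu et al.~\cite{wu} and You and Xie~\cite{you} threshold the innovation and filter under a Gaussian approximation. Battistelli et al.~\cite{battistelli} study ellipsoidal transmission regions. Zheng et al.~\cite{zheng} combine censoring with a particle filter, and Berberidis and Giannakis~\cite{berberidis} use it to reduce computation. Msechu and Giannakis~\cite{msechu} give Cram\'er--Rao bounds for a static parameter under censoring. Han et al.~\cite{han} introduced a general stochastic decision rule and showed that a Gaussian-shaped choice makes the exact minimum mean squared error (MMSE) estimator a Kalman filter. Weerakkody et al.~\cite{weerakkody} extended this to several sensors, and Yu et al.~\cite{yu} compared stochastic with deterministic triggers. These works analyze or tune particular families of triggers. To our knowledge, none gives a limit that holds for all triggers together with a schedule that approaches it.

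We give such a limit for the general decision rule of~\cite{han}, with any number of sensors. The contributions are the following.
\begin{enumerate}
\item A convex program bounds from below the rate of every schedule that meets a covariance specification (Theorem~\ref{thm:lower}).
\item An explicit schedule attains this bound up to a factor $1+\eps$ in rate and covariance and an additive term (Theorem~\ref{thm:main}). The guarantee is non-asymptotic and holds for every detectable system, stable or not.
\item The optimal triggering regions are complements of centered ellipsoids, and one $n\times n$ matrix determines them for all sensors (Proposition~\ref{prop:design}).
\item A Gaussian-shaped trigger that fires with probability $\rho$ conveys at most a fraction $1-(1-\rho)^3\le3\rho$ of the information in a measurement. For a scalar measurement the optimal fraction is asymptotic to $2\rho\log(1/\rho)$ (Section~\ref{sec:examples}).
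\item When the required covariance is small relative to the process noise, the same program also governs sensors with unlimited memory and arbitrary packet contents (Corollary~\ref{cor:memory}).
\end{enumerate}

The lower bound combines the posterior Cram\'er--Rao argument~\cite{tichavsky} with Anderson's inequality~\cite{anderson}. The main work lies in the upper bound, where the effect of the thresholds must be controlled uniformly over the horizon and over all systems. We center the thresholds at an auxiliary \emph{pilot} filter whose error is exactly Gaussian, in the spirit of one-step estimation in statistics~\cite{vaart}. We then bound the accumulated nonlinear remainder by the Gaussian Poincar\'e inequality and an innovations argument related to the $H^\infty$ bounds of~\cite{hassibi}. The pilots use leverage sampling~\cite{spielman} and the modified Riccati recursion of~\cite{sinopoli}.

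Section~\ref{sec:setup} states the problem. Section~\ref{sec:main} gives the main theorem and proves the lower bound. Section~\ref{sec:design} constructs the schedule, and Section~\ref{sec:analysis} analyzes it. Section~\ref{sec:parameter} identifies the optimal thresholds, and Section~\ref{sec:examples} works out examples. The lemmas are proved in the Appendix.

\textit{Notation:} Inequalities between symmetric matrices refer to the semidefinite order. A prime denotes transposition, $|\cdot|$ the Euclidean norm, $\|\cdot\|$ the spectral norm, and $\|Y\|_q=(\E|Y|^q)^{1/q}$. Logarithms are natural and $a_+=\max\{a,0\}$. The letter $v$ without a subscript is a standard Gaussian vector of the appropriate size. $K$ denotes an absolute constant that may change from line to line.

\section{Problem Setup}\label{sec:setup}

A linear system is observed by $m$ sensors:
\begin{equation}
x_{k+1}=Ax_k+w_k,\qquad y_{k,i}=C_ix_k+v_{k,i},\quad i=1,\dots,m,
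\end{equation}
with $x_k\in\R^n$ and $y_{k,i}\in\R^{n_i}$. The vectors $x_0$, $w_k$ and $v_{k,i}$ are independent and zero-mean Gaussian, with covariances $\Sigma_0>0$, $Q>0$ and $R_i>0$. After whitening the measurements we may take $R_i=I$. The matrix $C$ stacks the $C_i$, and $(A,C)$ is detectable.

Within each step the sensors act once each, in a fixed order chosen by the designer. We call $t=(k,i)$ a \emph{stage}, write $t-1$ for the preceding stage, and let any quantity attached to sensor $i$ also carry the index $t$, so that $C_t=C_i$. Let $\gamma_t=1$ if $y_t$ is sent and $\gamma_t=0$ otherwise. The estimator knows
\[
\I_t\triangleq\{U;\ \gamma_s,\gamma_sy_s:\ s\le t\},
\]
where $U$ is shared randomness independent of the system. It may feed back any of this information. With independent uniform variables $\zeta_t$ on $[0,1]$, the decision rule is
\begin{equation}\label{eq:rule}
\gamma_t=0\iff\zeta_t\le\varphi_t(y_t,\I_{t-1}),
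\end{equation}
where the $\varphi_t$ are arbitrary measurable functions with values in $[0,1]$. The estimate $\hat x_k$ is any function of the information at the end of step $k$, and $e_k\triangleq x_k-\hat x_k$.

\begin{remark}
For $m=1$, rule \eqref{eq:rule} contains the general rule of~\cite{han}. It covers send-on-delta, innovation thresholds, and open-loop or simultaneous decisions. We call a schedule \emph{Gaussian-shaped} if $\varphi_t=\alpha\exp(-\frac12(y_t-\bar y)'Z(y_t-\bar y))$, where $\alpha\in[0,1]$, $\bar y$ and $Z\ge0$ may depend on $\I_{t-1}$. This includes both schedules of~\cite{han}. Offline schedules have $Z=0$.
\end{remark}

\begin{definition}
The \emph{rate} of a schedule is $\gamma\triangleq\limsup_N\frac1N\sum_{k<N}\sum_i\E\gamma_{k,i}$. A schedule and estimator \emph{meet} $\Delta>0$ if $\limsup_N\lambda_{\max}\big(\frac1N\sum_{k<N}\E[e_ke_k']-\Delta\big)\le0$. The infimum of the rates at which $\Delta$ can be met is $\gamma^*(\Delta)$.
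\end{definition}

For $J>0$ let
\[
\Gamma(J)\triangleq(AJ^{-1}A'+Q)^{-1}=Q^{-1}-Q^{-1}A(J+A'Q^{-1}A)^{-1}A'Q^{-1}.
\]
This map is increasing and concave. If $H=\sum_iC_i'F_iC_i$ with all $F_i>0$, the Kalman recursion $J\mapsto\Gamma(J)+H$ converges from every $J>0$ to a unique fixed point~\cite{moore}, which we write as $\cP(H)^{-1}$. By monotonicity,
\begin{equation}\label{eq:mono}
J\le\Gamma(J)+H\ \Longrightarrow\ \cP(H)\le J^{-1}.
\end{equation}
The filter that receives every measurement has steady-state covariances $P_f\triangleq\cP(C'C)$ and $P_f^-\triangleq AP_fA'+Q$.

Three questions guide the rest of the paper.
\begin{enumerate}
\item What is $\gamma^*(\Delta)$?
\item Which triggers approach it, and do they require a nonlinear filter?
\item How much is lost by insisting on Gaussian-shaped triggers?
\end{enumerate}

\section{Optimal Tradeoff}\label{sec:main}

\subsection{Main Result}

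The following set describes how much Fisher information $F$ one sensor can deliver at rate $\rho$.

\begin{definition}\label{def:F}
$\F_i$ is the set of pairs $(\rho,F)$, with $\rho\in[0,1]$ and $F\ge0$ of size $n_i\times n_i$, such that
\[
\tr(MF)\le\lambda\rho+\E(v'Mv-\lambda)_+\qquad\text{for all }M\ge0,\ \lambda\ge0 .
\]
\end{definition}

The set is convex and compact, and $\lambda=0$ gives $F\le I$. For a scalar sensor, minimizing over $\lambda$ reduces the condition to $F\le\psi(\rho)$, where
\begin{equation}\label{eq:psi}
\psi(\rho)\triangleq\rho+\sqrt{2/\pi}\,\tau e^{-\tau^2/2},\qquad\Pr(|v|>\tau)=\rho .
\end{equation}
The function $\psi$ is increasing and concave, with $\psi(0)=0$. It already occurs as the mean coefficient in the approximate covariance recursions of~\cite{wu,you}.

\begin{problem}\label{prob}
\begin{align}
\gamma_c(\Delta)\triangleq\min_{r_i,F_i,J}\quad&\sum_{i=1}^mr_i\nonumber\\
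\text{s.t.}\quad&(r_i,F_i)\in\F_i,\qquad J\ge\Delta^{-1},\nonumber\\
&J\le\Gamma(J)+\sum_iC_i'F_iC_i.\label{eq:lmi}
\end{align}
\end{problem}

By a Schur complement, \eqref{eq:lmi} is a linear matrix inequality, so the problem is convex. Its feasible set is compact, and we put $\gamma_c=\infty$ if that set is empty.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that the following holds for every system of Section~\ref{sec:setup} and every $\Delta>0$. First,
\[
\gamma^*(\Delta)\ge\gamma_c(\Delta).
\]
Second, for every $\eps\in(0,1]$ and every $r\in(0,m]$ with $r\ge\gamma_c(\Delta)$,
\begin{equation}\label{eq:main}
\gamma^*\big((1+\eps)\Delta\big)\le(1+\eps)\,r+K\eps^{-5/2}L^3d,
\end{equation}
where
\[
L\triangleq\log\frac{8m}{\eps r},\qquad d\triangleq\min\big\{n\log(4n),\ \log\det(I+CP_f^-C')\big\}.
\]
\end{theorem}

The number $L$ depends only on $\eps$ and the average duty cycle $r/m$. The right side of \eqref{eq:main} is at most $(1+2\eps)r$ once $r\ge K\eps^{-7/2}L^3d$. This happens in large networks, because $d\le n\log(4n)$. It also happens for a single sensor when each measurement carries little new information. The theorem follows from Theorems~\ref{thm:lower}, \ref{thm:error} and~\ref{thm:rate}.

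\subsection{Lower Bound}

Let $\psi_G(\rho)\triangleq1-(1-\rho)^3$.

\begin{theorem}\label{thm:lower}
If a schedule of rate $\gamma$ meets $\Delta$, then Problem~\ref{prob} has a feasible point with $\sum_ir_i\le\gamma$. For a Gaussian-shaped schedule the point can be chosen with $F_i\le\psi_G(r_i)I$, and for an offline schedule with $F_i\le r_iI$.
\end{theorem}

The proof rests on a statement about a single stage.

\begin{lemma}\label{lem:one}
Let $v\in\R^{n_i}$ and let $b\in\{0,1\}$ satisfy $\Pr(b=0\mid v)=\varphi(v)$. Put $\rho=\E b$, $\tilde v=\E[v\mid b,bv]$ and $G=\E[\tilde v\tilde v']$. Then $(\rho,G)\in\F_i$. If $\varphi$ is Gaussian-shaped then $G\le\psi_G(\rho)I$, and if $\varphi$ is constant then $G=\rho I$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
Fix $k$, let $X$ stack $x_0,\dots,x_k$, and put $\mathcal J=\Cov(X)^{-1}$. For each stage $t$ in these steps write $y_t=D_tX+v_t$. Let $\I$ be the information at the end of step $k$ and $\hat X=\E[X\mid\I]$. The Gaussian vector
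\[
S\triangleq\mathcal JX-\sum_tD_t'v_t
\]
satisfies $\E[SX']=I$ and $\E[Sy_t']=0$ for every $t$. It is therefore independent of $\I$, and $\E[(X-\hat X)S']=I$. Since $X-\hat X$ is a function of $(X,\I)$, the same identity holds with $S$ replaced by
\[
\tilde S\triangleq\E[S\mid X,\I]=\mathcal JX-\sum_tD_t'\tilde v_t,\qquad\tilde v_t\triangleq\E[v_t\mid X,\I].
\]

By \eqref{eq:rule}, the outputs after stage $t$ are functions of $(X,\I_t)$ and of later pairs $(v_s,\zeta_s)$. Hence $\tilde v_t=\E[v_t\mid X,\I_t]$, and $\E[\tilde v_t\mid X,\I_{t-1}]=0$. The terms of $\tilde S$ are thus uncorrelated. With $G_t\triangleq\E[\tilde v_t\tilde v_t']$, which does not depend on $k$, the Cauchy--Schwarz inequality gives
\[
\Cov(X-\hat X)\ge\Cov(\tilde S)^{-1}=\Big(\mathcal J+\sum_tD_t'G_tD_t\Big)^{-1}.
\]
The right side is the posterior covariance of $X$ in a linear Gaussian model with measurement matrices $G_t^{1/2}C_t$ and unit noise. Its last diagonal block is computed by the Kalman filter. Therefore
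\begin{equation}\label{eq:crb}
\E[e_ke_k']\ge J_k^{-1},\qquad J_k=\Gamma(J_{k-1})+H_k,\qquad H_k\triangleq\sum_iC_i'G_{k,i}C_i,
\end{equation}
with $J_0=\Sigma_0^{-1}+H_0$.

Given $(X,\I_{t-1})$, stage $t$ is the experiment of Lemma~\ref{lem:one}, with $\varphi(v)=\varphi_t(D_tX+v,\I_{t-1})$. Since $\F_i$ is convex and compact, taking expectations gives $(\E\gamma_{k,i},G_{k,i})\in\F_i$.

It remains to average over time. The $J_k$ are bounded because $\Gamma\le Q^{-1}$. Along a subsequence of horizons $N$, the averages of $J_k$ and of $(\E\gamma_{k,i},G_{k,i})$ over $k<N$ converge to some $J$ and $(r_i,F_i)\in\F_i$, with $\sum_ir_i\le\gamma$. Convexity of the matrix inverse and \eqref{eq:crb} give $J\ge\Delta^{-1}$. Concavity of $\Gamma$ gives \eqref{eq:lmi}. The constraints $F\le\psi_G(\rho)I$ and $F\le\rho I$ are closed and convex in $(\rho,F)$, so they survive the same averaging.
\end{IEEEproof}

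Rule \eqref{eq:rule} does not let a sensor use its own unsent measurements. The next result shows that this restriction is immaterial when the estimate has to be accurate.

\begin{corollary}\label{cor:memory}
Suppose $A\Delta A'\le\theta Q$ with $\theta<1$. Allow each sensor to base its decision on all its past measurements and to put any function of what it knows in its packet. Every such protocol that meets $\Delta$ has rate at least $\gamma_c\big(\Delta/(1-\theta)\big)$.
\end{corollary}

\begin{IEEEproof}
For $k\ge1$, reveal to the estimator $x_{k-1}$, all measurements before step $k$, and all private randomness. Replace each packet of step $k$ by the raw measurement, from which the packet can now be recomputed. Given the revealed data, step $k$ is a single step of the model \eqref{eq:rule} with prior covariance $Q$. Applying \eqref{eq:crb} conditionally and using convexity of the inverse gives $\E[e_ke_k']\ge(Q^{-1}+H_k)^{-1}$, where again $(\E\gamma_{k,i},G_{k,i})\in\F_i$.

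Averaging as before yields $\Delta^{-1}\le Q^{-1}+\sum_iC_i'F_iC_i$. The matrix $J=(1-\theta)\Delta^{-1}$ satisfies $\Gamma(J)\ge(1-\theta)Q^{-1}$, and hence \eqref{eq:lmi}.
\end{IEEEproof}

\section{Scheduler and Estimator Design}\label{sec:design}

Fix $\eps$, $r$ and $L$ as in Theorem~\ref{thm:main}. Note that $L\ge2$.

\subsection{Triggering Regions}

\begin{lemma}\label{lem:ellipsoid}
Let $(\rho,F)\in\F_i$ with $\rho>0$. There is a set $B$, equal to $\R^{n_i}$ or of the form $\{v:v'Mv>\lambda\}$ with $M\ge0$, such that $\Pr(v\in B)=\rho$ and the matrix $F_B\triangleq\E[vv'\one_B(v)]$ satisfies $F_B\ge F$ and $F_B\ge\rho I$.
\end{lemma}

Take an optimal point of Problem~\ref{prob} and raise each $r_i$ to $\max\{r_i,\eps r/(4m)\}$, which preserves feasibility. Let $B_i$ be the set given by Lemma~\ref{lem:ellipsoid}, and replace $F_i$ by $F_{B_i}$. Using \eqref{eq:mono}, we now have
\begin{equation}\label{eq:param}
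\sum_ir_i\le\Big(1+\frac\eps4\Big)r,\qquad r_i\ge e^{-L},\qquad r_iI\le F_i\le I,\qquad\cP\Big(\sum_iC_i'F_iC_i\Big)\le\Delta .
\end{equation}
Define
\[
f_i(z)\triangleq z\one_{B_i}(z),\qquad\pi_i\triangleq\|F_i\|,\qquad a_i\triangleq\frac{\eps r_i}{16},\qquad\kappa\triangleq\frac{c\,\eps^{3/2}}{L^2},
\]
where $c\in(0,1/40]$ is a small absolute constant fixed in Section~\ref{sec:analysis}.

\subsection{Pilot Filter}

A \emph{pilot} is an offline pattern $\delta=(\delta_t)$ of zeros and ones, included in $U$. The measurement $y_t$ is always sent when $\delta_t=1$. The pilot filter is the Kalman filter that uses these packets and no others. Let $\check x_t$ be its estimate of the current state just before stage $t=(k,i)$, and $\Pi_t$ its covariance given $\delta$. Put
\[
s_t\triangleq C_t(x_k-\check x_t),\qquad z_t\triangleq y_t-C_t\check x_t=s_t+v_t,\qquad\sigma_t\triangleq\tr(C_t\Pi_tC_t').
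\]
Given $\delta$, the vector $s_t$ is exactly Gaussian with mean zero and is independent of $v_t$, whatever the thresholds do. We use two pilots, one for each term in the definition of $d$.

\begin{lemma}\label{lem:anchor}
There is a set $\cS$ of at most $4\sum_ia_i+16n\log(4n)$ sensors whose stacked matrix $C_\cS$ satisfies $C_\cS'C_\cS\ge\sum_{i=1}^ma_iC_i'C_i$.
\end{lemma}

\begin{enumerate}
\item \emph{Anchor pilot:} The sensors in $\cS$, called anchors, act first in every step and have $\delta_t=1$. All other sensors have $\delta_t=0$.
\item \emph{Random pilot:} Let $X_t$ be the covariance, just before stage $t$, of a reference Kalman filter that receives every measurement but in which sensor $i$ has noise covariance $a_i^{-1}I$. With $\bar\sigma_t\triangleq\tr(C_tX_tC_t')$, draw the $\delta_t$ independently with
\[
\Pr(\delta_t=1)=p_t\triangleq\frac{a_t(1+\bar\sigma_t)}{1+a_t\bar\sigma_t}\in[a_t,1].
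\]
\end{enumerate}

\subsection{Trigger and Estimator}

Call stage $t$ \emph{weak} if $\sigma_t\le\kappa$ and \emph{strong} otherwise. At a strong stage, draw from $U$ a fresh coin $\beta_t\in\{0,1\}$ with success probability
\begin{equation}\label{eq:q}
q_t\triangleq\frac{\pi_t(1+\sigma_t)}{1+\pi_t\sigma_t}.
\end{equation}
As an exception, anchor stages are always declared strong, with $q_t=1$. The schedule is
\begin{equation}\label{eq:schedule}
\gamma_t=1\iff\delta_t=1,\ \text{ or $t$ is weak and }z_t\in B_t,\ \text{ or $t$ is strong and }\beta_t=1 .
\end{equation}
It has the form \eqref{eq:rule}. Whether or not a packet arrives, the estimator can compute
\begin{equation}\label{eq:pseudo}
\tilde y_t\triangleq C_t\check x_t+\begin{cases}F_t^{-1}f_t(z_t),&t\text{ weak},\\ \beta_tz_t/q_t,&t\text{ strong}.\end{cases}
\end{equation}
The estimate $\hat x_k$ is the output of a second Kalman filter, which treats $\tilde y_{k,i}$ as a measurement of $C_ix_k$ with noise covariance $F_i^{-1}$. Its gains are deterministic. We write $P_k$ for the posterior covariance that its Riccati recursion produces. By \eqref{eq:param}, $\lim_kP_k\le\Delta$.

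\begin{remark}
With the anchor pilot, one broadcast per step suffices. The anchors transmit, the estimator broadcasts its pilot estimate, and all other sensors decide simultaneously. With the random pilot, $\check x_t$ must be refreshed after each pilot packet. For $m=1$ this is one feedback message per step, as in the closed-loop setting of~\cite{han}.
\end{remark}

\section{Performance Analysis}\label{sec:analysis}

\subsection{Error Covariance}

\begin{theorem}\label{thm:error}
If $c$ is small enough, then with either pilot $\E[e_ke_k']\le(1+\eps)P_k$ for every $k$. In particular, the schedule meets $(1+\eps)\Delta$.
\end{theorem}

Two lemmas are needed. The first says that at a weak stage $f_t$ is nearly linear on average. Its constants do not depend on the dimension.

\begin{lemma}\label{lem:gauss}
Let $L\ge2$ and $\kappa\le1/(40L)$. Let $B=-B$ be a Borel set with $\rho\triangleq\Pr(v\in B)\ge e^{-L}$ and $F\triangleq F_B\ge\rho I$. Put $f(z)=z\one_B(z)$ and $\mu(s)=\E f(s+v)$. If $s\sim\mathcal N(0,\Sigma)$ is independent of $v$ and $\tr\Sigma\le\kappa$, then for every vector $h$:
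\begin{enumerate}
\item[(a)] $\|F\|\le2eL\rho$;
\item[(b)] $\Pr(s+v\in B)\le(1+K\kappa L)\rho$;
\item[(c)] $\E\big(h'f(s+v)\big)^2\le(1+K\kappa L^2)\,h'Fh$;
\item[(d)] $\E\big|\nabla(h'\mu)(s)-Fh\big|^2\le K\kappa^2L^4\rho\,h'Fh$.
\end{enumerate}
\end{lemma}

The second says that pilot errors cannot add up coherently, however long the horizon. Fix $k$, and let $\omega$ be the standard Gaussian vector that collects the whitened $x_0$, $w_j$ and $v_t$ up to step $k$. Then $s_t=T_t\omega$ for a matrix $T_t$ that depends only on the pilot pattern before stage $t$.

\begin{lemma}\label{lem:gain}
Let $g_t$ be square-integrable functions of $\omega$ and of the pilot pattern before stage $t$, and suppose $g_t=0$ at strong stages. With either pilot,
\[
\E\Big|\sum_tT_t'g_t\Big|^2\le12\sum_t\frac{\E|g_t|^2}{a_t}.
\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:error}]
Fix $k$ and $u\in\R^n$. All sums run over the stages up to the end of step $k$. For $t=(j,i)$ let $\nu_t\triangleq\tilde y_t-C_ix_j$. The second filter is linear in the $\tilde y_t$ with deterministic gains, so
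\[
u'e_k=\xi-\sum_th_t'F_t\nu_t,
\]
where $\xi$ is a linear function of $x_0$ and the $w_j$, and the vectors $h_t$ are deterministic. In the model for which the filter was designed, the $\nu_t$ are independent noises with covariances $F_t^{-1}$. Hence the coefficients obey
\begin{equation}\label{eq:budget}
\E\xi^2+\sum_th_t'F_th_t=u'P_ku .
\end{equation}

Let $\mu_t(s)=\E f_t(s+v)$. By \eqref{eq:pseudo}, $u'e_k=\xi-\sum_tN_t-V$, where
\[
N_t\triangleq\begin{cases}h_t'\big(f_t(z_t)-\mu_t(s_t)\big),&t\text{ weak},\\ h_t'F_t\big(v_t+(\beta_t/q_t-1)z_t\big),&t\text{ strong},\end{cases}
\qquad
V\triangleq\sum_{t\text{ weak}}h_t'\big(\mu_t(s_t)-F_ts_t\big).
\]

\emph{1) The terms $N_t$.} Condition on the whole state trajectory, the whole pattern $\delta$, and the noises $v_s$ and coins $\beta_s$ before stage $t$. This fixes $s_t$, $q_t$ and the type of the stage, and $N_t$ then has mean zero. So the $N_t$ are uncorrelated with each other and with $\xi$.

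At a weak stage, Lemma~\ref{lem:gauss}(c) gives $\E[N_t^2\mid\delta]\le(1+K\kappa L^2)h_t'F_th_t$. At a strong stage, \eqref{eq:q} gives
\[
\E[\nu_t\nu_t'\mid\delta]=I+(q_t^{-1}-1)(I+C_t\Pi_tC_t')\le\pi_t^{-1}I\le F_t^{-1},
\]
and the same bound holds at an anchor, where $q_t=1$. Thus $\E[N_t^2\mid\delta]\le h_t'F_th_t$ at strong stages. By \eqref{eq:budget},
\begin{equation}\label{eq:mart}
\Big\|\xi-\sum_tN_t\Big\|_2^2\le(1+K\kappa L^2)\,u'P_ku .
\end{equation}

\emph{2) The remainder $V$.} Given $\delta$, the variable $V$ is a smooth function of $\omega$. It is odd because each $B_t$ is symmetric, so $\E[V\mid\delta]=0$. Its gradient is $\sum_tT_t'g_t$, where $g_t=\nabla(h_t'\mu_t)(s_t)-F_th_t$ at weak stages and $g_t=0$ at strong ones. The Gaussian Poincar\'e inequality~\cite[Thm.~3.20]{blm} states that $\Var V\le\E|\nabla V|^2$ for a smooth function of a standard Gaussian vector. Apply it given $\delta$, and then use Lemma~\ref{lem:gain}, Lemma~\ref{lem:gauss}(d) and \eqref{eq:budget}:
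\begin{equation}\label{eq:rem}
\E V^2\le12\sum_t\frac{\E|g_t|^2}{a_t}\le K\kappa^2L^4\sum_t\frac{r_t}{a_t}\,h_t'F_th_t\le\frac{K\kappa^2L^4}{\eps}\,u'P_ku .
\end{equation}

Since $\kappa L^2=c\eps^{3/2}$, the bounds \eqref{eq:mart} and \eqref{eq:rem} give $\|u'e_k\|_2\le(1+Kc\eps)\sqrt{u'P_ku}$. For small $c$ we have $(1+Kc\eps)^2\le1+\eps$.
\end{IEEEproof}

\subsection{Communication Rate}

\begin{theorem}\label{thm:rate}
If $c$ is small enough, the schedule \eqref{eq:schedule} has rate at most $(1+\eps)r+K\eps^{-5/2}L^3d'$. Here $d'=n\log(4n)$ for the anchor pilot and $d'=\log\det(I+CP_f^-C')$ for the random pilot.
\end{theorem}

\begin{IEEEproof}
Fix $c$ so that Theorem~\ref{thm:error} holds and the factor in Lemma~\ref{lem:gauss}(b) is at most $1+\eps/4$. At a weak stage the threshold then fires with probability at most $(1+\eps/4)r_t$. At a strong stage other than an anchor we have $\sigma_t>\kappa$, and so
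\[
q_t\le\min\Big\{1,\frac{2\pi_t\sigma_t}{\kappa}\Big\}\le\frac{2\pi_t}{\kappa a_t}\min\{1,a_t\sigma_t\}\le K\eps^{-5/2}L^3\min\{1,a_t\sigma_t\}.
\]
The last step uses Lemma~\ref{lem:gauss}(a). Thus, except at anchors,
\begin{equation}\label{eq:stagerate}
\E\gamma_t\le\E\delta_t+\Big(1+\frac\eps4\Big)r_t+K\eps^{-5/2}L^3\,\E\min\{1,a_t\sigma_t\}.
\end{equation}

\emph{1) Anchor pilot.} By Lemma~\ref{lem:anchor}, the anchors send at most $\frac\eps4\sum_ir_i+16n\log(4n)$ packets per step. The other sensors in a step share one matrix $\Pi_t=\Pi$, which satisfies $\Pi^{-1}\ge C_\cS'C_\cS$. Summing over these sensors gives $\sum_ta_t\sigma_t\le\tr(C_\cS'C_\cS\Pi)\le n$.

\emph{2) Random pilot.} We first show by induction that $\E\Pi_t\le X_t$. Averaged over $\delta_t$, the measurement update is the map $X\mapsto(1-p_t)X+p_t(X^{-1}+C_t'C_t)^{-1}$, which is increasing and concave. By Jensen's inequality, the expected updated covariance is at most
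\[
X_t-p_tX_tC_t'(I+C_tX_tC_t')^{-1}C_tX_t\le X_t-X_tC_t'(a_t^{-1}I+C_tX_tC_t')^{-1}C_tX_t .
\]
The displayed inequality holds because $p_t\ge a_t(1+\lambda)/(1+a_t\lambda)$ for every eigenvalue $\lambda\in[0,\bar\sigma_t]$ of $C_tX_tC_t'$. Its right side is the update of the reference filter. The time update is affine and increasing, so the induction is complete.

Let $\ell_t\triangleq\min\{1,a_t\bar\sigma_t\}$. By concavity $\E\min\{1,a_t\sigma_t\}\le\ell_t$, and directly $p_t\le a_t+\ell_t$. Moreover,
\[
\ell_t\le2\log(1+a_t\bar\sigma_t)\le2\log\det(I+a_tC_tX_tC_t').
\]
Summed over $N$ steps, the log-determinants equal twice the mutual information between the states and the reference measurements. Since $a_i\le1$, those measurements are the true ones plus independent noise. By data processing, the sum is at most its counterpart for the full Kalman filter, which is $N\log\det(I+CP_f^-C')+o(N)$. The long-run sum of the $\ell_t$ per step is therefore at most $2d'$.

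In both cases, summing \eqref{eq:stagerate} and adding any anchor packets gives $\gamma\le(1+\eps/2)\sum_ir_i+K\eps^{-5/2}L^3d'$. The claim follows from \eqref{eq:param}, since $(1+\eps/2)(1+\eps/4)\le1+\eps$.
\end{IEEEproof}

Choosing the pilot with the smaller $d'$ completes the proof of Theorem~\ref{thm:main}.

\section{Design of Event Parameter}\label{sec:parameter}

Problem~\ref{prob} has a rate and a matrix for each sensor. Duality reduces them to one matrix of the size of the state.

\begin{proposition}\label{prop:design}
Suppose $\Delta>P_f$. There is an $n\times n$ matrix $\Lambda\ge0$ such that every optimal point of Problem~\ref{prob} satisfies $r_i=\Pr(v\in B_i^\Lambda)$ and $F_i\le F_{B_i^\Lambda}$, where
\[
B_i^\Lambda\triangleq\{z:\ z'C_i\Lambda C_i'z>1\}.
\]
\end{proposition}

\begin{IEEEproof}
Take $r_i=1$, $F_i=I$ and $J=\theta P_f^{-1}$ with $\theta<1$ close to $1$. Since $\Gamma(\theta P_f^{-1})>\theta\Gamma(P_f^{-1})$, this point is feasible and satisfies \eqref{eq:lmi} strictly. By Slater's theorem, \eqref{eq:lmi} has a Lagrange multiplier $\Lambda\ge0$. Every optimal $(r_i,F_i)$ then maximizes $\tr(M_iF)-\rho$ over $(\rho,F)\in\F_i$, where $M_i=C_i\Lambda C_i'$. By Definition~\ref{def:F}, the maximum is $\E(v'M_iv-1)_+$, attained at $(\Pr(v\in B_i^\Lambda),F_{B_i^\Lambda})$.

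If $r_i>0$, the set $B$ of Lemma~\ref{lem:ellipsoid} satisfies $\E[\one_B(v'M_iv-1)]\ge\E(v'M_iv-1)_+$. This forces $B=B_i^\Lambda$ almost everywhere. If $r_i=0$, then $F_i=0$ and the maximum is zero, so $M_i=0$ and $B_i^\Lambda$ is empty.
\end{IEEEproof}

In the original units, and apart from the rate floor and the pilot and strong stages, sensor $i$ thus transmits when its innovation satisfies $z'R_i^{-1}C_i\Lambda C_i'R_i^{-1}z>1$.

\begin{remark}
The constraint $J\ge\Delta^{-1}$ is jointly convex in $J$ and $\Delta$. One may therefore make $\Delta$ a variable and impose a bound such as $\tr(W\Delta)\le D$ with $W>0$. Both parts of Theorem~\ref{thm:main} carry over, because they hold in the semidefinite order.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Identical Sensors and the Cost of Gaussian-Shaped Triggers}

Let all $m\ge1$ sensors be scalar with $C_i=C_1$, and write $\bar P(h)\triangleq\cP(hC_1'C_1)$.

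\begin{corollary}\label{cor:identical}
Fix $\rho\in(0,1]$. A schedule of rate at most $m\rho$ can meet $\Delta$ only if $\Delta\ge\bar P(m\psi(\rho))$. A Gaussian-shaped one needs $\Delta\ge\bar P(m\psi_G(\rho))$, and an offline one needs $\Delta\ge\bar P(m\rho)$. Conversely, for each $\eps>0$ there is $\eta>0$, depending only on $\rho$ and $\eps$, such that $(1+\eps)\bar P(m\psi(\rho))$ is met at rate at most $m\rho$ whenever $d\le\eta m$.
\end{corollary}

\begin{IEEEproof}
The necessary conditions follow from Theorem~\ref{thm:lower}, the concavity of $\psi$ and $\psi_G$, and \eqref{eq:mono}. For the converse, choose $\eps_1\in(0,1]$ with $(1+\eps_1)(1+2\eps_1)\le1+\eps$, and put $\rho_1=\rho/(1+2\eps_1)$. Apply Theorems~\ref{thm:error} and~\ref{thm:rate} with $\eps_1$, $r=m\rho_1$ and $\Delta=\bar P(m\psi(\rho_1))$. The rate is at most $m\rho$ once $d/m$ is small enough.

By concavity, $\psi(\rho_1)\ge\psi(\rho)/(1+2\eps_1)$. Also $\bar P(h/b)\le b\bar P(h)$ for $b\ge1$, since multiplying both noise covariances by $b$ multiplies the error covariance by $b$. Hence $\Delta\le(1+2\eps_1)\bar P(m\psi(\rho))$.
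\end{IEEEproof}

The condition $d\le\eta m$ holds for all large $m$, at any signal-to-noise ratio. It also holds in the single-sensor model of~\cite{han} when the dynamics are slow. Take $m=1$, $A=C=1$ and $Q=q\to0$. Then $d=O(\sqrt q)$ and $\bar P(h)\sim\sqrt{q/h}$. The least mean squared error at rate $\rho$, over all rules \eqref{eq:rule} and all estimators, is therefore
\[
(1+o(1))\sqrt{q/\psi(\rho)} .
\]
To reach the same error, a Gaussian-shaped schedule needs in the limit a rate $\rho_G$ with $\psi_G(\rho_G)\ge\psi(\rho)$. As $\rho\to0$ we have $\psi(\rho)\sim2\rho\log(1/\rho)$, so
\[
\rho_G/\rho\ge\big(\tfrac23-o(1)\big)\log(1/\rho).
\]
Table~\ref{tab} lists some values, computed from \eqref{eq:psi}.

\begin{table}[h]
\centering
\caption{Rates needed for the same error as $q\to0$}\label{tab}
\begin{tabular}{lcccc}
\hline
Optimal schedule, $\rho$ & $0.5$ & $0.1$ & $0.01$ & $0.001$\\
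Gaussian-shaped, at least $\psi_G^{-1}(\psi(\rho))$ & $0.585$ & $0.175$ & $0.029$ & $0.0042$\\
Offline, at least $\psi(\rho)$ & $0.929$ & $0.439$ & $0.084$ & $0.0127$\\
\hline
\end{tabular}
\end{table}

\subsection{The Additive Term Cannot Be Dropped}

Let $A=0$, $Q=\Sigma_0=I$, $m=n$ and $\Delta=I/4$. Let sensor $i$ measure $g$ times the $i$th coordinate of the state. Then $\gamma_c(\Delta)\le3n/g^2$ for $g^2\ge3$, which tends to zero as $g\to\infty$.

On the other hand, $y_t/\sqrt{1+g^2}$ is standard Gaussian and independent of $\I_{t-1}$. Later stages of the same step add nothing about the $i$th coordinate. Lemma~\ref{lem:one}, applied to this variable, shows that the error variance of that coordinate is at least $1-\psi(\E\gamma_t)$. Since $\psi$ is concave and $\psi(0.1)<1/2$, we get $\gamma^*(2\Delta)\ge n/10$. An additive term of order $n$ in \eqref{eq:main} is thus unavoidable.

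\section{Conclusion}

For the general decision rule of~\cite{han} and any number of sensors, the least rate needed for a given error covariance is the value of a convex program, up to a factor $1+\eps$ in rate and covariance and an additive term. Ellipsoidal thresholds centered at a pilot filter approach this limit with two Kalman filters. The exact Gaussian posterior offered by Gaussian-shaped triggers is therefore not needed for a tractable estimator with a rigorous guarantee, and it can cost a logarithmic factor in rate.

The result has limits. The two bounds meet only when the rate is large compared with $d$, and we have not optimized the constant or the powers of $\eps$ and $L$. The schedule needs feedback and independent sensor noises. Sensors with memory are covered only in the regime of Corollary~\ref{cor:memory}. The optimal tradeoff for such sensors under slow dynamics remains open.

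\section*{Appendix}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:one}]
Let $\bar v=\E[v\mid b=0]$, with $\bar v=0$ if $\rho=1$. By the law of total covariance, $G=I-\E[\varphi(v)(v-\bar v)(v-\bar v)']$. For $M\ge0$ and $\lambda\ge0$,
\begin{align*}
\tr(MG)-\lambda\rho&=\tr M-\E\big[\varphi(v)(v-\bar v)'M(v-\bar v)+(1-\varphi(v))\lambda\big]\\
&\le\tr M-\E\min\{(v-\bar v)'M(v-\bar v),\lambda\}\\
&\le\tr M-\E\min\{v'Mv,\lambda\}=\E(v'Mv-\lambda)_+ .
\end{align*}
The last inequality follows from Anderson's inequality~\cite{anderson}, which states that $\Pr(v-\bar v\in E)\le\Pr(v\in E)$ for every symmetric convex set $E$. We apply it to the sublevel sets of $v'Mv$.

If $\varphi$ is Gaussian-shaped and $\rho<1$, then $v$ given $b=0$ is Gaussian with covariance $(I+Z)^{-1}$. Also $1-\rho\le\det(I+Z)^{-1/2}$. Hence $(I+Z)^{-1}\ge\det(I+Z)^{-1}I\ge(1-\rho)^2I$, and
\[
G=I-(1-\rho)(I+Z)^{-1}\le\psi_G(\rho)I .
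\]
For $Z=0$ the formula gives $G=\rho I$. The case $\rho=1$ is trivial.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:ellipsoid}]
If $\rho=1$, take $B=\R^{n_i}$. Otherwise let
\[
\mathcal K=\{\E[\chi(v)vv']:\ 0\le\chi\le1,\ \E\chi(v)=\rho\}.
\]
This set is convex, and it is compact by weak-$*$ compactness of the set of such $\chi$. For nonzero $M\ge0$, the variable $v'Mv$ has no atoms, so some $\lambda>0$ satisfies $\Pr(v'Mv>\lambda)=\rho$. By the Neyman--Pearson argument, the maximum of $\tr(MG)$ over $G\in\mathcal K$ equals $\lambda\rho+\E(v'Mv-\lambda)_+$. It is attained only by $\chi=\one\{v'Mv>\lambda\}$, up to null sets.

By Definition~\ref{def:F}, $\tr(MF)\le\max_{G\in\mathcal K}\tr(MG)$ for all $M\ge0$. The separation theorem then shows that some element of $\mathcal K$ dominates $F$. Let $F^+$ be such an element of largest trace. Then $\mathcal K$ is disjoint from the open convex set $\{G:G>F^+\}$. A second separation gives a nonzero $M\ge0$ for which $F^+$ maximizes $\tr(MG)$ on $\mathcal K$. Hence $F^+=F_B$ with $B=\{v'Mv>\lambda\}$.

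In an eigenbasis of $M$, the set $B$ is invariant under sign changes of the coordinates, so $F_B$ is diagonal. Given the other coordinates, $\one_B$ is nondecreasing in $v_j^2$. Therefore $\E[v_j^2\one_B]\ge\E[v_j^2]\Pr(v\in B)=\rho$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:anchor}]
Let $H_i=a_iC_i'C_i$ and $H=\sum_iH_i$. We work on the range of $H$, so that $l_i\triangleq\tr(H^{-1}H_i)$ is defined and $\sum_il_i\le n$. Put each sensor in $\cS$ independently with probability $\alpha_i=\min\{1,\,2a_i+8l_i\log(4n)\}$.

The matrix Chernoff bound~\cite[Thm.~1.1]{tropp} states the following. If independent positive semidefinite matrices of size at most $n$ have norms at most $b$ and their sum has mean $I$, then the sum is at least $I/2$, except with probability at most $ne^{-1/(8b)}$. Apply this to the matrices $\one\{i\in\cS\}\,\alpha_i^{-1}H^{-1/2}H_iH^{-1/2}$ with $b=1/(8\log(4n))$. Terms with $\alpha_i=1$ are deterministic and can be split into pieces of norm at most $b$. We get $\sum_{i\in\cS}H_i/\alpha_i\ge H/2$ with probability at least $3/4$.

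Since $\alpha_i\ge2a_i$, on this event $C_\cS'C_\cS=\sum_{i\in\cS}H_i/a_i\ge H$. By Markov's inequality, $\cS$ has at most $2\sum_i\alpha_i$ elements with probability at least $1/2$. Some $\cS$ therefore has both properties.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:gauss}]
Since $\rho\ge e^{-L}$, H\"older's inequality gives, for any random variable $Y$,
\begin{equation}\label{eq:holder}
\E[\one_B(v)|Y|]\le\rho^{1-1/L}\|Y\|_L\le e\rho\|Y\|_L .
\end{equation}
We use the following standard bounds for $q\ge2$ and a fixed vector $h$:
\[
\|h'v\|_q\le\sqrt q\,|h|,\qquad\|\cosh(h'v)\|_q\le e^{q|h|^2/2},\qquad\|v'\Sigma v\|_q\le2q\kappa .
\]
We also use $\E e^{\lambda v'\Sigma v}\le(1-2\lambda\kappa)^{-1/2}\le\sqrt2$ for $0\le\lambda\kappa\le1/4$. Note that $|s|^2$ has the law of $v'\Sigma v$.

Part (a) is \eqref{eq:holder} with $Y=(h'v)^2$.

For (b) and (c), the density of $s+v$ with respect to the law of $v$ is at most $e^{v'\Sigma v/2}\le1+Y_0$, where $Y_0=\frac12(v'\Sigma v)e^{v'\Sigma v/2}$. By Cauchy--Schwarz, $\|Y_0\|_{2L}\le4\sqrt2L\kappa$. Now \eqref{eq:holder} gives
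\[
\Pr(s+v\in B)\le\rho+K\rho L\kappa,\qquad\E\big(h'f(s+v)\big)^2\le h'Fh+K\rho L^2\kappa|h|^2 .
\]
Both claims follow, since $\rho|h|^2\le h'Fh$.

For (d), first fix $s$ and put $y=s'v$. A change of variables gives $h'\mu(s)=\E[\one_B(v)(h'v)e^{y-|s|^2/2}]$. Differentiating and using the symmetry of $B$,
\[
\nabla(h'\mu)(s)=e^{-|s|^2/2}\,\E\big[\one_B(v)(h'v)(v\cosh y-s\sinh y)\big].
\]
Also $Fh=\E[\one_B(v)(h'v)v]$. We have $|e^{-|s|^2/2}\cosh y-1|\le(y^2+|s|^2)\cosh y$ and $|\sinh y|\le|y|\cosh y$. So for every unit vector $w$,
\[
\big|w'\big(\nabla(h'\mu)(s)-Fh\big)\big|\le\E\Big[\one_B(v)\,|h'v|\,\big(|w'v|(y^2+|s|^2)+|s||y|\big)\cosh y\Big].
\]
Each term has at most five random factors. Apply \eqref{eq:holder}, and then H\"older's inequality with exponent $5L$ for each factor:
\[
\big|\nabla(h'\mu)(s)-Fh\big|\le K\rho L^2|h|\,|s|^2e^{5L|s|^2/2}.
\]
Finally let $s$ be random. Since $10L\kappa\le1/4$,
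\[
\E\big[|s|^4e^{5L|s|^2}\big]\le\big\||s|^2\big\|_4^2\,\big(\E e^{10L|s|^2}\big)^{1/2}\le K\kappa^2 .
\]
Together with $\rho|h|^2\le h'Fh$, this proves (d).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:gain}]
For a fixed pattern $\delta$ and constant vectors $c_t$,
\begin{equation}\label{eq:var}
\Big|\sum_tT_t'c_t\Big|^2=\Var\Big(\sum_tc_t's_t\Big).
\end{equation}
We use \eqref{eq:var} to obtain deterministic inequalities, and only afterwards substitute random vectors.

\emph{1) Anchor pilot.} Let $c_t$ vanish at anchors. In step $j$ all other stages have $s_{j,i}=C_i\check e_j$, where $\check e_j$ is the pilot error after the anchor packets. By Cauchy--Schwarz and Lemma~\ref{lem:anchor}, for every $x\in\R^n$,
\[
\Big|x'\sum_iC_i'c_{j,i}\Big|\le\Big(\sum_i\frac{|c_{j,i}|^2}{a_i}\Big)^{1/2}|C_\cS x| .
\]
Hence $\sum_iC_i'c_{j,i}=C_\cS'b_j$ for a vector $b_j$ with $|b_j|^2\le\sum_i|c_{j,i}|^2/a_i$. Consequently $\sum_tc_t's_t=\sum_jb_j'C_\cS\check e_j$.

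Let $\iota_j$ be the pilot's vector innovation in step $j$, with covariance $\Omega_j\ge I$, and let $v_{j,\cS}$ stack the anchor noises. The Kalman update gives $C_\cS\check e_j=\Omega_j^{-1}\iota_j-v_{j,\cS}$. Both sequences on the right are white, with covariances at most $I$. By the triangle inequality, \eqref{eq:var} is at most
\[
4\sum_j|b_j|^2\le4\sum_t\frac{|c_t|^2}{a_t}.
\]
Substitute $c_t=g_t$ and take expectations.

\emph{2) Random pilot.} Let $c_t$ vanish unless $t$ is weak and $\delta_t=1$. At such stages $s_t=z_t-v_t$, and the $z_t$ are innovations of the pilot filter. They are uncorrelated, with covariances $I+C_t\Pi_tC_t'\le2I$. So \eqref{eq:var} is at most $(1+\sqrt2)^2\sum_t|c_t|^2$. Now split
\[
\sum_tT_t'g_t=\sum_t\frac{\delta_t}{p_t}T_t'g_t+\sum_t\Big(1-\frac{\delta_t}{p_t}\Big)T_t'g_t .
\]

For the first sum take $c_t=\delta_tg_t/p_t$. Since $\delta_t$ is independent of $g_t$, its second moment is at most $(1+\sqrt2)^2\sum_t\E|g_t|^2/p_t$.

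Given $\omega$, the second sum is a martingale in the coins $\delta_t$. At a weak stage $\|T_t\|^2=\|C_t\Pi_tC_t'\|\le\kappa\le1$. Its second moment is therefore
\[
\sum_t\Big(\frac1{p_t}-1\Big)\E|T_t'g_t|^2\le\sum_t\frac{\E|g_t|^2}{p_t}.
\]
The claim follows from the triangle inequality, $p_t\ge a_t$ and $(2+\sqrt2)^2<12$.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{gupta} V. Gupta, T. H. Chung, B. Hassibi, and R. M. Murray, ``On a stochastic sensor selection algorithm with applications in sensor scheduling and sensor coverage,'' \emph{Automatica}, vol.~42, 2006.
\bibitem{joshi} S. Joshi and S. Boyd, ``Sensor selection via convex optimization,'' \emph{IEEE Trans. Signal Process.}, vol.~57, 2009.
\bibitem{mo} Y. Mo, R. Ambrosino, and B. Sinopoli, ``Sensor selection strategies for state estimation in energy constrained wireless sensor networks,'' \emph{Automatica}, vol.~47, 2011.
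\bibitem{choe} H. Choe and S. Han, ``Scalable sensor scheduling for continuous-discrete Kalman filtering via information-form surrogate dynamics,'' arXiv:2604.21302, 2026.
\bibitem{ye} L. Ye, N. Woodford, S. Roy, and S. Sundaram, ``On the complexity and approximability of optimal sensor selection and attack for Kalman filtering,'' arXiv:2003.11951, 2020.
\bibitem{astrom} K. J. {\AA}str\"om and B. M. Bernhardsson, ``Comparison of Riemann and Lebesgue sampling for first order stochastic systems,'' in \emph{Proc. IEEE Conf. Decision and Control}, 2002.
\bibitem{lipsa} G. M. Lipsa and N. C. Martins, ``Remote state estimation with communication costs for first-order LTI systems,'' \emph{IEEE Trans. Autom. Control}, vol.~56, 2011.
\bibitem{nayyar} A. Nayyar, T. Ba\c{s}ar, D. Teneketzis, and V. V. Veeravalli, ``Optimal strategies for communication and remote estimation with an energy harvesting sensor,'' \emph{IEEE Trans. Autom. Control}, vol.~58, 2013.
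\bibitem{chakravorty} J. Chakravorty and A. Mahajan, ``Fundamental limits of remote estimation of autoregressive Markov processes under communication constraints,'' \emph{IEEE Trans. Autom. Control}, vol.~62, 2017.
\bibitem{soleymani} T. Soleymani, J. S. Baras, S. Hirche, and K. H. Johansson, ``Value of information in feedback control: Global optimality,'' arXiv:2103.14012, 2021.
\bibitem{wu} J. Wu, Q.-S. Jia, K. H. Johansson, and L. Shi, ``Event-based sensor data scheduling: Trade-off between communication rate and estimation quality,'' \emph{IEEE Trans. Autom. Control}, vol.~58, 2013.
\bibitem{you} K. You and L. Xie, ``Kalman filtering with scheduled measurements,'' \emph{IEEE Trans. Signal Process.}, vol.~61, 2013.
\bibitem{battistelli} G. Battistelli, A. Benavoli, and L. Chisci, ``Data-driven communication for state estimation with sensor networks,'' \emph{Automatica}, vol.~48, 2012.
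\bibitem{zheng} Y. Zheng, R. Niu, and P. K. Varshney, ``Sequential Bayesian estimation with censored data for multi-sensor systems,'' \emph{IEEE Trans. Signal Process.}, vol.~62, 2014.
\bibitem{berberidis} D. Berberidis and G. B. Giannakis, ``Data sketching for large-scale Kalman filtering,'' arXiv:1606.08136, 2016.
\bibitem{msechu} E. J. Msechu and G. B. Giannakis, ``Sensor-centric data reduction for estimation with WSNs via censoring and quantization,'' \emph{IEEE Trans. Signal Process.}, vol.~60, 2012.
\bibitem{han} D. Han, Y. Mo, J. Wu, S. Weerakkody, B. Sinopoli, and L. Shi, ``Stochastic event-triggered sensor schedule for remote state estimation,'' arXiv:1402.0599, 2014.
\bibitem{weerakkody} S. Weerakkody, Y. Mo, B. Sinopoli, D. Han, and L. Shi, ``Multi-sensor scheduling for state estimation with event-based, stochastic triggers,'' arXiv:1502.03068, 2015.
\bibitem{yu} H. Yu, J. Shang, and T. Chen, ``On stochastic and deterministic event-based state estimation,'' \emph{Automatica}, vol.~123, 2021.
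\bibitem{tichavsky} P. Tichavsk\'y, C. H. Muravchik, and A. Nehorai, ``Posterior Cram\'er--Rao bounds for discrete-time nonlinear filtering,'' \emph{IEEE Trans. Signal Process.}, vol.~46, 1998.
\bibitem{anderson} T. W. Anderson, ``The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities,'' \emph{Proc. Amer. Math. Soc.}, vol.~6, 1955.
\bibitem{vaart} A. W. van der Vaart, \emph{Asymptotic Statistics}. Cambridge Univ. Press, 1998.
\bibitem{hassibi} B. Hassibi and T. Kailath, ``$H^\infty$ bounds for least-squares estimators,'' \emph{IEEE Trans. Autom. Control}, vol.~46, 2001.
\bibitem{spielman} D. A. Spielman and N. Srivastava, ``Graph sparsification by effective resistances,'' \emph{SIAM J. Comput.}, vol.~40, 2011.
\bibitem{sinopoli} B. Sinopoli, L. Schenato, M. Franceschetti, K. Poolla, M. I. Jordan, and S. S. Sastry, ``Kalman filtering with intermittent observations,'' \emph{IEEE Trans. Autom. Control}, vol.~49, 2004.
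\bibitem{moore} B. D. O. Anderson and J. B. Moore, \emph{Optimal Filtering}. Prentice-Hall, 1979.
\bibitem{blm} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}. Oxford Univ. Press, 2013.
\bibitem{tropp} J. A. Tropp, ``User-friendly tail bounds for sums of random matrices,'' \emph{Found. Comput. Math.}, vol.~12, 2012.
\end{thebibliography}

\end{document}
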